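# Cayley representations of central Cayley graphs over arbitrary almost simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a Cayley graph with normal connection set over an almost simple group $G$ of order $n$. Guo, Guo, Ryabov and Vasil'ev proved that if the socle of $G$ has bounded index, then $\Gamma$ has polynomially many nonequivalent Cayley representations over $G$, and these can be found in polynomial time. They asked whether the bound on the index can be removed. We remove it from both statements. We show that the number of representations is always at most $n^{1/3+o(1)}$, and that it can be as large as $n^{5/28-o(1)}$. Outside explicit families in characteristics 2 and 3, its maximal order of growth is $\exp((\log n)^{1/2+o(1)})$.

## 1. Introduction

Groups are finite, graphs may be directed, and permutations act on the right. The Cayley graph $\Gamma=\mathrm{Cay}(G,X)$ has arcs $(g,xg)$ for $g\in G$ and $x\in X$. It is *central* if $X$ is a normal subset of $G$. A *Cayley representation* of $\Gamma$ over $G$ is a graph $\mathrm{Cay}(G,Y)\cong\Gamma$, where $Y$ need not be normal. Two representations are *equivalent* if an automorphism of $G$ maps one connection set to the other.

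Write $g_l:x\mapsto g^{-1}x$ and $g_r:x\mapsto xg$. For $L\le G$ put $L^*=L_lL_r$. Then $\Gamma$ is central exactly when $G^*\le\mathrm{Aut}(\Gamma)$.

For $K\le\mathrm{Sym}(G)$, let $b_G(K)$ be the number of conjugacy classes of regular subgroups of $K$ isomorphic to $G$. By Babai's argument [GGRV, Lemma 2.2], the number of nonequivalent Cayley representations of $\Gamma$ over $G$ is $b_G(\Gamma):=b_G(\mathrm{Aut}(\Gamma))$. The representation given by a regular subgroup $H$ has a normal connection set exactly when $C_{\mathrm{Sym}(G)}(H)\le\mathrm{Aut}(\Gamma)$.

From now on $G$ is almost simple of order $n$, with socle $S$. All implied constants are absolute, and $o(1)$ refers to $n\to\infty$.

### Previous results

Let $\Gamma$ be a central Cayley graph over $G$. Ponomarenko and Vasil'ev [PV] compute $\mathrm{Aut}(\Gamma)$ in polynomial time. Guo, Guo, Ryabov and Vasil'ev [GGRV] proved the following.

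* If $G=S$, then $b_G(\Gamma)\le2$.
* If $|G:S|\le c$, then the representations can be listed in time polynomial in $n$, with degree depending on $c$. Their argument gives $n^{O(c)}$ for both the number and the running time, and $c$ can have order $\log n$.
* Some central Cayley graphs over $\mathrm{Sym}(d)$ have $b_G(\Gamma)\ge\lfloor d/4\rfloor$. This lower bound has order $\log n/\log\log n$.

After their Theorem 2 they ask whether the number of representations, and the time needed to find them, are bounded by polynomials of degree independent of $c$. Recently Cao, Lv and Xia [CLX] described $\mathrm{Aut}(\Gamma)$ for undirected $\Gamma$ in terms of the automorphism group of a quotient graph. To my knowledge, the bounds of [GGRV] have remained the best known.

### New results

We answer both questions affirmatively. The upper bounds hold for every overgroup of $G^*$, so they also cover coloured graphs, hypergraphs and other $G^*$-invariant structures.

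**Theorem A.** *Given the multiplication table of any almost simple group $G$ and a central Cayley graph $\Gamma$ over $G$, a full set of nonequivalent Cayley representations of $\Gamma$ over $G$ can be found in deterministic time $n^{O(1)}$.*

*More generally, given generators of any $K$ with $G^*\le K\le\mathrm{Sym}(G)$, representatives of the classes of regular subgroups of $K$ isomorphic to $G$ can be found in polynomial time.*

Call $G$ *critical* if $S$ is of Lie type in characteristic $p$ and $G/S$ has a noncyclic Sylow $p$-subgroup. In that case $S$ is one of

* $\mathrm{PSL}_d(2^f)$ with $d\ge3$, $\mathrm P\Omega^+_{2d}(2^f)$ with $d\ge4$, or $E_6(2^f)$, where $f$ is even;
* $\mathrm P\Omega_8^+(3^f)$, where $3\mid f$.

**Theorem B.** *Let $G^*\le K\le\mathrm{Sym}(G)$.*

1. *We have $b_G(K)\le n^{1/3+o(1)}$.*
2. *If $G$ is not critical, then $b_G(K)\le\exp\big(O(\sqrt{\log n\,\log\log n})\big)$. More precisely, $b_G(K)=O(d)$ if $S=\mathrm{Alt}(d)$, and $b_G(K)\le(2|\mathrm{Out}(S)|)^{O(r)}$ if $S$ is of Lie type of rank $r$.*
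3. *For every $G$, the bounds in (2) hold for the number of classes of regular subgroups $H\cong G$ of $K$ with $C_{\mathrm{Sym}(G)}(H)\le K$.*

In particular, the lower bound of [GGRV] for symmetric groups has the right order. Other groups give far more representations.

**Theorem C.** *There are infinite families of connected undirected central Cayley graphs $\Gamma$ with*

1. *$G=\mathrm P\Omega_8^+(3^f)\rtimes(C_3\times C_3)$, where $3\mid f$, and $b_G(\Gamma)\ge c\,n^{5/28}/(\log n)^2$ for an absolute constant $c>0$;*
2. *$G=\mathrm{PGL}_{p-1}(p)$, which is not critical, and $b_G(\Gamma)\ge2^{(\sqrt8-o(1))\sqrt{\log n/\log\log n}}$.*

So a positive power of $n$ is unavoidable in Theorem B(1), even when $|G:S|=9$, and the power $1/2$ of $\log n$ in Theorem B(2) is optimal. The best exponent in B(1) lies in $[5/28,\,1/3]$; we do not determine it.

Section 3 reduces the problem to homomorphisms from subgroups of $G/S$ into a single copy of $\mathrm{Aut}(S)$, and proves Theorem A. Section 4 counts these homomorphisms. Section 5 gives the examples.

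## 2. Quoted results

Finitely many groups $G$ do not affect the theorems, so **we assume throughout that $n$ is sufficiently large**. Thus $S$ is alternating or of Lie type. Put $A=\mathrm{Aut}(S)$ and $\omega=|\mathrm{Out}(S)|$. Let $k_p(H)$ be the number of conjugacy classes of $p$-elements of a group $H$.

We use the classification of finite simple groups and the following standard facts [GLS, Chapter 2; KL, Chapter 5].

**(F1)** $S$ is 2-generated and $\omega=O(\log n)$. The group $\mathrm{Out}(S)$, and hence each of its sections, has a subnormal series with at most five cyclic factors.

**(F2)** $S$ has no proper subgroup of index at most $\omega$.

Now let $S$ be of Lie type over $\mathbb F_q$, in characteristic $p$ and of untwisted rank $r$.

**(F3)** We have $\log|S|=\Theta(r^2\log q)$ and $\omega\le q^{O(1)}$. The group $\mathrm{Out}(S)$ has a cyclic subgroup of index $O(r)$, and its Sylow $p$-subgroups are abelian and 2-generated.

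**(F4)** $S$ is a central quotient of a finite subgroup of $\mathrm{GL}_s(\overline{\mathbb F}_p)$, where $s=O(r)$.

**(F5)** Let $U$ be a Sylow $p$-subgroup of $S$, let $T$ be a Cartan subgroup, and let $W_S$ be the Weyl group. By the Bruhat decomposition, $S$ has $|T||W_S|$ double cosets of $U$, and $|S|\ge|U|^2|T|$. Also $|W_S|\le(2r)^{O(r)}$.

**(F6)** We have $k_p(S)\le2^{O(r)}$. This follows from the classification of unipotent classes [LS]; see also [LM, Lemma 12].

Since $\log(2\omega)$ is both $O(\log q)$ and $O(\log\log n)$, and $r\sqrt{\log q}=O(\sqrt{\log n})$, we have
$$(2\omega)^{O(r)}\le\exp\big(O(\sqrt{\log n\,\log\log n})\big)=n^{o(1)}.\tag{1}$$

Let $D(2,S)\le\mathrm{Sym}(S)$ be generated by the holomorph of $S$ and inversion. It normalizes $S_l\times S_r$, with quotient $\mathrm{Out}(S)\times C_2$.

**(P1)** [PV, Lemma 3.2] Let $L\not\cong\mathrm{Sym}(5)$ be almost simple, and let $Y\le\mathrm{Sym}(L)$ be primitive with $Y\ge L^*$. Then either $Y\ge\mathrm{Alt}(L)$, or $L$ is simple and $Y\le D(2,L)$.

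**(P2)** [GGRV, Lemma 3.5 and the following remark] The only regular subgroups of $S_l\times S_r\le\mathrm{Sym}(S)$ isomorphic to $S$ are $S_l$ and $S_r$.

We use the standard deterministic polynomial-time algorithms for permutation groups [Se], including those for membership, kernels, preimages, derived series and the simple factors of a semisimple group. Sylow subgroups can also be found in polynomial time [Ka]. Coset intersection in $\mathrm{Sym}(m)$ can be solved in quasipolynomial time [Ba]. In particular, centralizers and conjugacy of elements in subgroups of $\mathrm{Sym}(m)$ can be computed in time $2^{O(m)}$, which is all we need.

## 3. The reduction and the algorithm

Fix $K$ with $G^*\le K\le\mathrm{Sym}(G)$.

### 3.1. The structure of $K$

This subsection adapts [PV, Sections 4 and 6] to groups that need not be 2-closed.

Every block of $K$ containing $1$ is a normal subgroup of $G$. Hence there is a unique smallest nonsingleton block $L$ containing $1$, and $S\le L\trianglelefteq G$. Let $\mathcal L$ be the set of cosets of $L$, and put $m=|\mathcal L|\le\omega$.

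The group $Y$ induced on $L$ by its setwise stabilizer in $K$ is primitive and contains $L^*$. By (P1) we have $E\le Y\le D$, where one of the following holds.

* **Type I:** $D=\mathrm{Sym}(L)$ and $E=\mathrm{Alt}(L)$.
* **Type II:** $L=S$, $D=D(2,S)$ and $E=S_l\times S_r$.

Identify each block with $L$ by a right translation. These translations lie in $K$, so
$$K\le\widetilde W:=D\wr\mathrm{Sym}(\mathcal L).$$
Put $M=K\cap E^m$, a normal subgroup of $K$.

**Lemma 1.** *We have $S^*\le M$. The group $M$ is a direct product of full diagonal subgroups whose supports partition the set of simple factors of $E^m$. In type I, $M=E^m$.*

*Proof.* The perfect group $S^*$ fixes every block and $D/E$ is solvable, so $S^*\le M$. The group induced by $M$ on $L$ lies in $E$, is normal in $Y$, and contains the group induced by $S^*$. It therefore equals $E$. By transitivity the same holds on every block. Thus $M$ is a subdirect product of nonabelian simple groups, and Scott's lemma [Sc] gives the second assertion.

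In type I, suppose that some support involves two blocks. We may take them to be $L$ and $\Delta$. Every automorphism of $\mathrm{Alt}(L)$ is induced by $\mathrm{Sym}(L)$, so the point stabilizer $M_1$ equals $M_x$ for some $x\in\Delta$. Then $\{y\in G:M_y=M_1\}$ is a nonsingleton block of $K$ that meets $L$ only in $1$. This contradicts the definition of $L$. ∎

Put $F=D/E$ and $W=\widetilde W/E^m=F\wr\mathrm{Sym}(\mathcal L)$. Bars denote images in $W$, so $\overline K\cong K/M$. We regard $W$ as the group of all permutations of $F\times\mathcal L$ that commute with the action of $F$ by left multiplication. This set has at most $2\omega^2$ points.

Choose $g_0\in G$ so that $\kappa=|G:S\langle g_0\rangle|$ is minimal, and put
$$z=(2\omega^2)^\kappa.$$
For alternating $S$ we have $\kappa=1$. For $S$ of Lie type, $\kappa=O(r)$ by (F3). Hence $z=n^{o(1)}$ by (1).

### 3.2. Conjugates that lie in $\overline K$

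The group $\overline K$ can have superpolynomial order. The next lemma lets us avoid enumerating it.

**Lemma 2.** *Let $w\in W$ have at most $\kappa$ cycles on $\mathcal L$. There is a set $\mathcal T\subseteq W$ with $|\mathcal T|\le z^2$ such that*
$$\{v\in W:w^v\in\overline K\}\subseteq\mathcal T\,\overline K.\tag{2}$$
*A possibly larger set satisfying (2) can be computed in time $n^{O(1)}$.*

*Proof.* The group generated by $F$ and $w$ has at most $\kappa$ orbits on $F\times\mathcal L$. For fixed $x\in W$, a solution $v\in W$ of $w^v=x$ is determined by the images of one point from each orbit. So there are at most $z$ solutions, and they can be listed in polynomial time. In particular, $|C_W(w)|\le z$.

Every $\overline K$-class in $w^W\cap\overline K$ therefore has size at least $|\overline K|/z$, so there are at most $z$ such classes. If $\mathcal X\subseteq\overline K$ meets all of them, then $\mathcal T=\{v\in W:w^v\in\mathcal X\}$ satisfies (2). This proves the first assertion.

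For the second, it suffices to compute a set $\mathcal X$ meeting every class of $\overline K$ whose centralizer order is at most $z$. Let $J$ and $B$ be the image and kernel of the action of $\overline K$ on $\mathcal L$.

*Step 1: the classes of $J$.* A subgroup of $\mathrm{Sym}(m)$ has at most $5^{m-1}$ conjugacy classes [KR], and its Sylow subgroups have order at most $2^m$.

Suppose we have representatives of the classes of $\pi$-elements of $J$ for a set $\pi$ of primes, starting with $\pi=\varnothing$. Take a prime $\ell\le m$ outside $\pi$. For each representative $g$, compute a Sylow $\ell$-subgroup of $C_J(g)$, and list $gy$ for all $y$ in that subgroup. Every $(\pi\cup\{\ell\})$-element is conjugate to a listed element. Remove repetitions by conjugacy tests and continue. This finds all classes of $J$ in time $2^{O(m)}=n^{O(1)}$.

*Step 2: lifting to $\overline K$.* By (F1), the derived series $B=B_0\ge B_1\ge\cdots$ has $B_5=1$. We construct sets $\mathcal X_i$ such that every $x\in\overline K$ with $|C_{\overline K}(x)|\le z$ has a conjugate in $\mathcal X_iB_i$. Step 1 supplies $\mathcal X_0$.

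Work modulo $B_{i+1}$, and put $V=B_i/B_{i+1}$. For $g\in\mathcal X_i$, the $V$-classes in $gV$ are cosets of $[V,g]$, and their number is $|V:[V,g]|=|C_V(g)|$. If this number exceeds $z$, discard $g$. Otherwise put representatives of these classes into $\mathcal X_{i+1}$.

No required element is lost, because every $x\in gB_i$ satisfies
$$|C_V(g)|=|C_V(x)|\le|C_{\overline K/B_{i+1}}(xB_{i+1})|\le|C_{\overline K}(x)|.$$
The set $\mathcal X=\mathcal X_5$ has at most $5^mz^5$ elements and is computed in polynomial time. ∎

### 3.3. Regular embeddings

A *regular embedding* is an injective homomorphism $G\to\mathrm{Sym}(G)$ with regular image. Define
$$h(G)=\max_{P\le G/S}\ \#\{S\text{-conjugacy classes of homomorphisms }P\to A\}.$$

**Proposition 3.**

1. *The regular embeddings $\varphi:G\to K$ form at most $(2\omega)^{O(\kappa)}h(G)$ classes under $K$.*
2. *Those with $C_{\mathrm{Sym}(G)}(\varphi(G))\le K$ form at most $(2\omega)^{O(\kappa)}$ classes.*
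3. *A list of regular embeddings meeting every class can be computed in polynomial time.*

*Proof.* Let $\varphi:G\to\widetilde W$ be a regular embedding. By (F2), $\varphi(S)$ fixes every block. Hence $G/S$ acts transitively on $\mathcal L$, and $\overline\varphi(g_0)$ has at most $\kappa$ cycles there.

**Type I.** Let $G_0$ be the stabilizer in $G$ of the block $L$ under $\varphi$. It contains $S$ and has index $m$. By (F1) there are at most $\omega^5$ such subgroups.

The bijection $g\mapsto1^{\varphi(g)}$ maps the right cosets of $G_0$ onto the blocks. Thus, if $\varphi$ and $\psi$ have the same $G_0$, the permutation $1^{\varphi(g)}\mapsto1^{\psi(g)}$ preserves $\mathcal L$. It lies in $\widetilde W$ and conjugates $\varphi$ to $\psi$.

For each possible $G_0$, construct one such embedding $\varphi_0$ by transporting the right regular action along a bijection that maps the right cosets of $G_0$ onto the blocks, and $G_0$ onto $L$. Apply Lemma 2 to $w=\overline{\varphi}_0(g_0)$, and choose a preimage $\tilde t\in\widetilde W$ of each $t\in\mathcal T$.

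If $v\in\widetilde W$ and $\varphi_0^v(G)\le K$, then $\bar v\in t\overline K$ for some $t\in\mathcal T$. Since $E^m\le K$, this gives $v\in\tilde tK$. Hence the embeddings $\varphi_0^{\tilde t}$ with image in $K$ meet every class. There are therefore at most $\omega^5z^2$ classes, and all three assertions follow.

**Type II.** Let $\varphi:G\to K$ be a regular embedding. Since $\varphi(S)$ is perfect and fixes every block, $\varphi(S)\le M$. So $\overline\varphi$ factors through $G/S$, which acts regularly on $\mathcal L$.

It follows that $F\times(G/S)$ acts regularly on $F\times\mathcal L$. Any two regular actions of a group are isomorphic, and here an isomorphism commutes with $F$, so it lies in $W$. Thus $\overline\varphi$ is $W$-conjugate to $\rho_0:g\mapsto\overline{g_r}$. Apply Lemma 2 to $w=\rho_0(g_0)$. After conjugating $\varphi$ in $K$, we have $\overline\varphi=\rho_0^t$ for some $t\in\mathcal T$.

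Fix one of these homomorphisms $\rho:G\to\overline K$. We classify its regular lifts $\varphi$ up to conjugation by $M$. Through $\rho$, the group $G$ acts on the $2m$ simple factors of $E^m$, and on the set $\mathcal N$ of simple factors of $M$.

*(a) There are two orbits on $\mathcal N$.* The group $\varphi(S)$ acts regularly on each block. By (P2), it projects nontrivially to exactly one of the two simple factors of $E^m$ belonging to that block. The set $I$ of these $m$ factors is $G$-invariant. Since $G$ is transitive on blocks, both $I$ and its complement are $G$-orbits.

Each member of $\mathcal N$ is diagonal, so its support lies in $I$ or in the complement of $I$. Therefore $G$ has exactly two orbits on $\mathcal N$. The group $\varphi(S)$ projects isomorphically onto every factor in one orbit, and centralizes every factor in the other.

Choose orbit representatives $N_1,N_2$, with stabilizers $G_1,G_2\ge S$. These choices depend only on $\rho$. Conjugation by $\varphi(G_i)$ defines homomorphisms
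$$\theta_i:G_i\to\mathrm{Aut}(N_i)\cong A\qquad(i=1,2).$$

*(b) The $\theta_i$ determine the lift.* This is the nonabelian Shapiro lemma, which we need in explicit form. For $N$ in the orbit of $N_i$, choose $g_N\in G$ taking $N_i$ to $N$, and choose $x_N\in K$ with $\overline{x}_N=\rho(g_N)$. Take both to be $1$ when $N=N_i$. Call $\varphi$ *normalized* if, for every $N$, the elements $\varphi(g_N)$ and $x_N$ induce the same isomorphism $N_i\to N$.

In general these two isomorphisms differ by conjugation by some $u_N\in N$. Conjugating $\varphi$ by $\prod_{N\ne N_1,N_2}u_N^{-1}$ makes it normalized without changing $\theta_1$ or $\theta_2$.

Suppose $\varphi$ is normalized and $g\in G$ takes $N$ to $N'$, both in the orbit of $N_i$. Then $\varphi(g)$ acts on $N$ as the composite
$$N\xrightarrow{\ x_N^{-1}\ }N_i\xrightarrow{\ \theta_i(g_Ngg_{N'}^{-1})\ }N_i\xrightarrow{\ x_{N'}\ }N'.\tag{3}$$
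Since $Z(M)=1$, an element of $K$ is determined by its image in $\overline K$ and its action on $M$. So $\rho,\theta_1,\theta_2$ determine the normalized lift.

Before normalizing, we may conjugate $\varphi$ by any element of $N_1\times N_2$. Hence the $M$-class of $\varphi$ is determined by the $\mathrm{Inn}(N_i)$-classes of the $\theta_i$.

*(c) Counting.* By (a), for one of the two orderings $(i,j)$ of $\{1,2\}$, the map $\theta_i$ restricts to an isomorphism $S\to\mathrm{Inn}(N_i)$, while $\theta_j$ is trivial on $S$.

The map $\theta_i$ is determined by this restriction, because $\mathrm{Inn}(N_i)$ has trivial centralizer in $\mathrm{Aut}(N_i)$. So there are at most $\omega$ classes for $\theta_i$. The map $\theta_j$ factors through $G_j/S$, so there are at most $h(G)$ classes for it. The total is at most $2\omega z^2h(G)$, proving (1).

Now suppose $C=C_{\mathrm{Sym}(G)}(\varphi(G))\le K$. This group is also regular and isomorphic to $G$, so (a) applies to it. Its socle commutes with $\varphi(S)$, and hence projects onto $N_j$. As $\varphi(G_j)$ centralizes this socle and normalizes $N_j$, it centralizes $N_j$. Thus $\theta_j$ is trivial, and the factor $h(G)$ disappears. This proves (2).

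*(d) Computing.* Run through the maps $\rho_0^t$ that have image in $\overline K$ and two orbits on $\mathcal N$. By (F1), each $G_i$ is 7-generated and $|A|=O(n\log n)$. So all pairs $(\theta_1,\theta_2)$ can be listed in polynomial time.

For each pair and each $g\in G$, take a preimage of $\rho(g)$ in $K$. Multiply it by an element of $M$ so that it acts as in (3), if this is possible. The correction is found by exhaustive search in each of the at most $2m$ factors separately. Keep the resulting map if it is a regular embedding. By (b), the list obtained meets every class. ∎

### Proof of Theorem A

Compute the list in Proposition 3(3). If two regular subgroups are conjugate in $K$, then they are conjugate by an element fixing $1$. Hence $\varphi(G)$ and $\psi(G)$ are conjugate exactly when, for some $\alpha\in\mathrm{Aut}(G)$, the permutation
$$1^{\varphi(g)}\mapsto1^{\psi(g^\alpha)}$$
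belongs to $K$. Since $\mathrm{Aut}(G)$ embeds in $A$, this takes $O(n\log n)$ membership tests. So we can keep exactly one subgroup from each class.

For $\Gamma=\mathrm{Cay}(G,X)$, first compute $K=\mathrm{Aut}(\Gamma)$ in polynomial time by [PV, Corollary 1.2]. For each retained $\varphi$, output the connection set $\{g\in G:1^{\varphi(g)}\in X\}$. ∎

## 4. Homomorphisms into $\mathrm{Aut}(S)$

In Lemmas 4–7 and Proposition 8, $S$ is of Lie type in characteristic $p$, and $s=O(r)$ is as in (F4). We build a homomorphism $P\to A$ by cyclic extensions, treating steps of order prime to $p$ and steps of $p$-power order separately.

**Lemma 4.** *If $H\le A$ and $p\nmid e$, then the solutions of $x^e=1$ in $H$ form at most $\omega e^{4s}$ conjugacy classes of $H$.*

*Proof.* First let $e>1$ be a power of a prime $\ell$. It suffices to count classes in a Sylow $\ell$-subgroup $Y$ of $H$.

By (F4), $Y\cap S$ is a quotient of a finite $\ell$-subgroup of $\mathrm{GL}_s(\overline{\mathbb F}_p)$. Such a group is monomial, and $\ell$-subgroups of $\mathrm{Sym}(s)$ have order at most $2^s$. So $Y\cap S$ has an $s$-generated abelian subgroup of index at most $2^s$. In particular, all subgroups of $Y\cap S$ are $2s$-generated.

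By the Chermak–Delgado theorem [Is, Theorem 1.41], a group with an abelian subgroup of index $j$ has a characteristic abelian subgroup of index at most $j^2$. Applying this to $Y\cap S$ gives a $2s$-generated abelian subgroup $V\trianglelefteq Y$ with $|Y:V|\le4^s\omega_\ell$, where $\omega_\ell$ is the $\ell$-part of $\omega$.

Let $x\in Y$ satisfy $x^e=1$. The $V$-classes in $xV$ correspond to the elements of $V/[V,x]$. If $v\in V$ and $(xv)^e=1$, then $v^e\in[V,x]$. So the solutions in $xV$ form at most $e^{2s}$ classes. The total is at most $4^s\omega_\ell e^{2s}\le\omega_\ell e^{4s}$.

For general $e$, choose the prime-power parts of $x$ successively, each up to conjugacy in the centralizer in $H$ of the preceding parts. Multiplying the bounds gives the result. ∎

Put $\Lambda=\omega^{5(4s+1)}$.

**Lemma 5.** *Let $P_0\trianglelefteq P\le\mathrm{Out}(S)$ with $p\nmid|P:P_0|$, and let $H\le A$. The extensions of a homomorphism $\psi:P_0\to H$ to homomorphisms $P\to H$ form at most $\Lambda$ orbits under $C=C_H(\psi(P_0))$.*

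*Proof.* By (F1), it suffices to prove the bound $\omega^{4s+1}$ when $P/P_0$ is cyclic. Write $P=P_0\langle g\rangle$, where $g$ has order $e\le\omega$ prime to $p$.

An extension is determined by the image $x$ of $g$. All possible images induce the same automorphism of $\psi(P_0)$. So they lie in one coset $x_0C$, where $x_0$ normalizes $C$. For each such $x$ we have $\langle x_0\rangle C=\langle x\rangle C$. Hence two images that are conjugate in $\langle x_0\rangle C$ are conjugate under $C$. Now apply Lemma 4 to $\langle x_0\rangle C$. ∎

**Lemma 6.** *If a $p$-element $g\in A$ normalizes $C\le A$, then the $p$-elements in $gC$ form at most $k_p(C)$ classes under $C$.*

*Proof.* By the orbit-counting lemma, the number of classes is $|C|^{-1}$ times the number of commuting pairs $(x,c)$, where $x\in gC$ is a $p$-element and $c\in C$. Write $c=c_pc_{p'}$, and send $(x,c)$ to $(u,y)=(c_p,\,xc_{p'})$. This map is injective, because $x$ and $c_{p'}$ are the $p$-part and the $p'$-part of $y$.

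Here $u\in C$ is a $p$-element, and $y\in gC$ commutes with it. For each $u$ there are either $0$ or $|C_C(u)|$ such elements $y$. So the number of pairs is at most $\sum_u|C_C(u)|=|C|\,k_p(C)$. ∎

Applying Lemma 6 to the cosets of $S$, and using (F6), we obtain
$$k_p(A)\le\omega\,k_p(S)\le(2\omega)^{O(r)}.\tag{4}$$

**Lemma 7.** *Every subgroup $H\le A$ satisfies $k_p(H)\le n^{1/3+o(1)}$.*

*Proof.* Put $a=|A|^{1/3}=n^{1/3+o(1)}$. A class $x^H$ with $|C_A(x)|\le a$ has at least $|H|/a$ elements. So there are at most $a$ such classes.

Let $V$ be a Sylow $p$-subgroup of $A$ containing one of $H$. Every remaining class of $p$-elements of $H$ meets $O\cap V$ for some $A$-class $O$ of $p$-elements with $|O|\le a^2$. We bound $|O\cap V|$.

Let $\chi$ be the permutation character of $A$ on the cosets of $V$, and let $\delta=\langle\chi,\chi\rangle$ be the number of double cosets of $V$. On $O$, the value of $\chi$ is $|A:V|\,|O\cap V|/|O|$. The contribution of $O$ to $\langle\chi,\chi\rangle$ therefore gives
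$$|O\cap V|^2\le|O|\cdot\frac{\delta|V|^2}{|A|}.$$

Put $U=V\cap S$. By the Frattini argument, each coset of $S$ in $A$ has a representative normalizing $U$. So (F5) gives $\delta\le\omega|T||W_S|$. Also $|V|\le\omega|U|$ and $|A|\ge\omega|U|^2|T|$. Hence $|O\cap V|\le a\,\omega|W_S|^{1/2}$, and
$$k_p(H)\le a\big(1+k_p(A)\,\omega\,|W_S|^{1/2}\big).$$
The last factor is $n^{o(1)}$ by (1), (4), (F5) and $r=O(\sqrt{\log n})$. ∎

**Proposition 8.** *We have $h(G)\le n^{1/3+o(1)}$. If $G$ is not critical, then $h(G)\le(2\omega)^{O(r)}$.*

*Proof.* Let $P\le G/S$ and $R=O_{p'}(P)$. By (F3), a Sylow $p$-subgroup of $P$ is abelian, say $\langle g_1,g_2\rangle$. If $G$ is not critical, take $g_2=1$. A solvable group with abelian Sylow $p$-subgroups has $p$-length at most one. So we have a series
$$1\trianglelefteq R\trianglelefteq R\langle g_1\rangle\trianglelefteq R\langle g_1,g_2\rangle\trianglelefteq P$$
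whose first and last factors are $p'$-groups.

We count $A$-classes of homomorphisms $P\to A$ along this series. At each step we count extensions of the homomorphism $\psi$ already chosen, up to conjugacy by the centralizer $C$ of its image in $A$.

The first and last steps each contribute at most $\Lambda$, by Lemma 5. In either middle step, the possible images of $g_i$ are $p$-elements in a single coset of $C$, and they normalize $C$. By Lemma 6, such a step contributes at most $k_p(C)$.

In the step for $g_1$ we have $C=C_A(\psi(R))$. Consider all pairs $(\psi',u)$, where $u\in A$ is a $p$-element and $\psi':R\to C_A(u)$ is a homomorphism. The map $u\mapsto(\psi,u)$ sends distinct classes of $p$-elements of $C$ to distinct $A$-orbits of such pairs. We count these orbits by choosing $u$ first, and then applying Lemma 5 with $H=C_A(u)$. This gives
$$k_p(C)\le k_p(A)\,\Lambda.$$

The step for $g_2$ contributes $1$ if $G$ is not critical, and at most $n^{1/3+o(1)}$ in general, by Lemma 7. Passing from $A$-classes to $S$-classes costs a factor of at most $\omega$. Finally, $\omega\Lambda^3k_p(A)\le(2\omega)^{O(r)}=n^{o(1)}$ by (4) and (1). ∎

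### Proof of Theorem B

If $S=\mathrm{Alt}(d)$, then $\omega=2$, $\kappa=1$ and $h(G)\le\lfloor d/2\rfloor+1$. Proposition 3 gives $b_G(K)=O(d)=O(\log n)$, which proves all three parts.

If $S$ is of Lie type, then $\kappa=O(r)$. Parts (1) and (2) follow from Propositions 3(1) and 8, together with estimate (1). Part (3) follows from Proposition 3(2) and the same estimate. ∎

## 5. Lower bounds

The regular subgroups below generalize those in [GGRV, Section 4]. They come from fixed-point-free pairs of homomorphisms, a construction familiar in Hopf–Galois theory; see [Ts]. For undirected graphs, the first half of the next proof can be replaced by [CLX, Theorem 1.1].

**Lemma 9.** *Suppose that $G\ne S$, and that a normal subset $X\subseteq G\setminus S$ meets every coset $Sg\ne S$ in a nonempty proper subset. Then $\Gamma=\mathrm{Cay}(G,X)$ is connected, and*
$$b_G(\Gamma)\ge h_0/\omega^2,$$
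*where $h_0$ is the number of $S$-classes of homomorphisms $G/S\to S$.*

*Proof.* The nontrivial normal subgroup $\langle X\rangle$ contains $S$ and meets every coset of $S$. So $\Gamma$ is connected.

Put $K=\mathrm{Aut}(\Gamma)$. We first show that $S^*\trianglelefteq K$. If $K$ had type I, then by Lemma 1 the stabilizer of $1$ would be transitive on $L\setminus\{1\}$ and on every other coset of $L$. This stabilizer preserves $X$, so this contradicts the hypothesis. Thus $K$ has type II.

By step (a) of Proposition 3, exactly two simple factors of $M$ act nontrivially on any given block, and both are transitive on it. Let $N$ be one of the two for the block $S$. Suppose $N$ acts trivially on a block $Sg$. Then each vertex of $Sg$ is an out-neighbour of all vertices of $S$ or of none. Since $S_r$ preserves $S$ and is transitive on $Sg$, the set $X\cap Sg$ is empty or equal to $Sg$, a contradiction. So the same two factors act on every block. Hence $|M|=|S|^2$, and $M=S^*$.

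For a homomorphism $\eta:G\to S$ that is trivial on $S$, define the homomorphism
$$\varphi_\eta:G\to G^*,\qquad g\mapsto\eta(g)_l\,g_r.$$
If $\varphi_\eta(g)$ fixes $x$, then $g=x^{-1}\eta(g)x\in S$. This forces $\eta(g)=1$, and so $g=1$. Thus $\varphi_\eta$ is a regular embedding, with $\varphi_\eta(S)=S_r$.

Suppose $y\in K$ conjugates $\varphi_\eta(G)$ to $\varphi_{\eta'}(G)$. Then $\varphi_\eta(g)^y=\varphi_{\eta'}(g^\alpha)$ for some $\alpha\in\mathrm{Aut}(G)$. The element $y$ normalizes $S_r$ and $S^*$, so it normalizes $S_l$ and induces an automorphism $\beta$ of $S_l\cong S$. Comparing actions on $S_l$ gives
$$\eta'(g^\alpha)=\eta(g)^\beta\qquad(g\in G).$$
The $S$-class of $\eta'$ is therefore determined by $\eta$ and by the classes of $\alpha$ and $\beta$ modulo the automorphisms induced by $S$. There are at most $\omega$ choices for each. ∎

### Proof of Theorem C(1)

Let $q=3^f$ with $3\mid f$, and let $S=\mathrm P\Omega_8^+(q)$. Let $\tau$ and $\sigma$ be the standard graph and field automorphisms of order 3. They commute. Put $G=S\rtimes\langle\tau,\sigma\rangle$. Then $n=\Theta(q^{28})$ and $\omega=24f$.

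Let $X$ be the set of elements of order 3 in $G\setminus S$. It is normal and inverse-closed. The group $\langle\tau,\sigma\rangle$ centralizes a subgroup $G_2(3)$ of $S$, and hence an involution $t$. For $1\ne g\in\langle\tau,\sigma\rangle$, the coset $Sg$ contains both $g\in X$ and $gt\notin X$. So Lemma 9 applies. It remains to find $(\frac12+o(1))q^5$ pairwise nonconjugate homomorphisms $C_3\times C_3\to S$.

Write the natural orthogonal module as $V=V_1\perp V_0$, where both summands are 4-dimensional of plus type. Let $Z=\langle e_1,e_2\rangle\le V_1$ be totally singular of dimension 2. In this proof we write linear maps on the left. For $v=(v_1,v_2)\in V_0^2$ and a $2\times2$ matrix $Y$, define
$$a_v(x)=\sum_i\big((x,e_i)v_i-(x,v_i)e_i\big),\qquad m_Y(x)=-\sum_{i,j}Y_{ij}(x,e_j)e_i.$$
The map $a_v$ is skew-adjoint and kills $Z$. Direct substitution gives
$$a_va_w=m_Y,\qquad\text{where }Y_{ij}=(v_i,w_j).\tag{5}$$

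In particular $a_v^3=0$. So $u_v=1+a_v+a_v^2/2$ is an isometry, and $u_v^3=1$ in characteristic 3. Since $\mathrm O(V)/\Omega(V)$ is a 2-group, $u_v\in\Omega(V)$. We recover $a_v$ as $(u_v-u_v^{-1})/2$. By (5), $u_v$ and $u_w$ commute whenever the matrix with entries $(v_i,w_j)$ is symmetric.

Consider triples $(Y_1,Y_2,Y_3)$ of symmetric $2\times2$ matrices over $\mathbb F_q$ such that $Y_1$ is invertible and
$$\det\begin{pmatrix}Y_1&Y_2\\Y_2&Y_3\end{pmatrix}=\det Y_1\cdot\det(Y_3-Y_2Y_1^{-1}Y_2)$$
is a nonzero square. For fixed $Y_1$ and $Y_2$, the matrix $Y_3-Y_2Y_1^{-1}Y_2$ ranges over all symmetric matrices. So there are $(\frac12+o(1))q^9$ such triples.

Since $V_0$ has square discriminant, each of these block matrices is the Gram matrix of a basis $v_1,v_2,w_1,w_2$ of $V_0$. Choose one such basis for each triple. We obtain a commuting pair $(u_v,u_w)$ with
$$a_v^2=m_{Y_1},\qquad a_va_w=m_{Y_2},\qquad a_w^2=m_{Y_3}.$$

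An isometry $g$ conjugating one such pair to another preserves $Z=\mathrm{im}(a_v^2)$. If $\gamma\in\mathrm{GL}_2(q)$ is its matrix on $Z$, then $g\,m_Y\,g^{-1}=m_{\gamma Y\gamma^{\mathsf T}}$. Hence each conjugacy class of pairs arises from at most $|\mathrm{GL}_2(q)|<q^4$ triples. This gives at least $(\frac12+o(1))q^5$ classes.

The kernel of $\Omega(V)\to S$ is central of order 2, and our elements have order 3. So these pairs remain nonconjugate in $S$. Lemma 9 now gives
$$b_G(\Gamma)\ge\frac{(\frac12+o(1))\,q^5}{(24f)^2}\ge\frac{c\,n^{5/28}}{(\log n)^2}.\qquad∎$$

### Proof of Theorem C(2)

Let $p$ be a large prime, $d=p-1$ and $G=\mathrm{PGL}_d(p)$. The determinant identifies $G/S$ with the cyclic group $\mathbb F_p^\times$, and $\omega=2d$.

Let $X$ consist of the images of all conjugates of the matrices $\mathrm{diag}(\lambda,1,\dots,1)$ with $\lambda\in\mathbb F_p^\times\setminus\{1\}$. This set is normal, inverse-closed, and meets every nontrivial coset of $S$. It contains no whole coset, since every coset contains a nonsemisimple element. So Lemma 9 applies.

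Every diagonal matrix in $\mathrm{SL}_d(p)$ has order dividing $d$, and so defines a homomorphism $G/S\to S$. Choose a multiset of $d-1$ elements of $\mathbb F_p^\times$, and add the unique last entry that makes the product $1$. A conjugacy class in $S$ determines the resulting multiset up to $d$ scalar multiples. Each resulting multiset arises from at most $d$ initial choices. Therefore
$$b_G(\Gamma)\ge\frac1{d^2(2d)^2}\binom{2d-2}{d-1}=2^{(2-o(1))d}.$$
Finally, $\log n\sim d^2\log d$ and $\log\log n\sim2\log d$. So $d\sim\sqrt{2\log n/\log\log n}$, which gives the stated bound. ∎
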